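# A martingale proof of the Kato square root theorem on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bandara–ter Elst–McIntosh theorem on square roots of subelliptic operators with bounded measurable complex coefficients on connected Lie groups. The usual principal part approximation and local $T(b)$ stopping-time argument are replaced by one lemma: the Gram matrices of projections onto increasing subspaces form a bounded submartingale. The method also gives the homogeneous estimate on every group of polynomial growth, a case those authors left open.

## 1. Introduction

### Statements

Let $G$ be a connected Lie group with left Haar measure. Let $a_1,\dots,a_m$ be linearly independent generators of its Lie algebra $\mathfrak g$. Put
$$X_if(x)=\tfrac{d}{d\sigma}f(\exp(\sigma a_i)x)\big|_{\sigma=0},\qquad \nabla=(X_1,\dots,X_m),\qquad V=\{u\in L^2:\nabla u\in L^2\}.$$
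Let $Su=(u,\nabla u)$ (the *inhomogeneous case*) or $Su=\nabla u$ (the *homogeneous case*). Let $A$ be a bounded measurable complex matrix function, let $b\in L^\infty$, and assume that for some $\kappa>0$
$$\operatorname{Re}\langle ASu,Su\rangle\ge\kappa\|Su\|^2\quad(u\in V),\qquad \operatorname{Re}b\ge\kappa .$$
Set $H=S^*AS$ and $L=bH$.

**Theorem A.** *In the inhomogeneous case, $\mathcal D(\sqrt L)=V$ and $\|\sqrt L\,u\|\simeq\|u\|+\|\nabla u\|$.*

**Theorem B.** *In the homogeneous case, if $G$ has polynomial growth, then $\mathcal D(\sqrt L)=V$ and $\|\sqrt L\,u\|\simeq\|\nabla u\|$.*

The constants depend only on $G$, the $a_i$, $\kappa$, $\|A\|_\infty$ and $\|b\|_\infty$.

Theorem A is Theorem 1.1 of Bandara, ter Elst and McIntosh [BEM], including the lower order terms, the factor $b$, and ellipticity in Gårding's sense. They proved Theorem B when $G$ is a local direct product of a compact and a nilpotent group (their Theorem 1.2), and when the $a_i$ span $\mathfrak g$ (their Theorem 1.3). They left the general case open.

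### Earlier proofs

The Euclidean theorem is due to Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [AHLMT]. The proof in [BEM] modifies the quadratic estimates for perturbed Dirac operators of [AKM, Ba, Mo]. It checks their hypotheses using second-order subelliptic regularity and subelliptic Poincaré inequalities.

The shortest approach I know in related settings is the second-order scheme of [AHLMT], as streamlined in [EHMT, BHSTW]; see [Ha, Ny] for recent uses. Both approaches have the same steps:

1. off-diagonal estimates;
2. principal part approximation, using dyadic cubes and Littlewood–Paley smoothing;
3. reduction to a Carleson measure;
4. a local $T(b)$ argument, with a decomposition into cones and a stopping time.

### What is new

The resolvent $(1+s^2L)^{-1}$ hardly moves a function $h$ for which $Hh$ is small. So it suffices to approximate $u$ by such functions, near each point and at each scale, with square-summable errors. We take the $h$ of least local energy that has the same average gradient as $u$. The errors then telescope (Lemma 2).

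This replaces steps 2–4. The proof uses no dyadic cubes, Littlewood–Paley theory, cones, stopping times, $H^\infty$-calculus or second-order regularity. The one Poincaré inequality it needs is proved here. Theorem A is complete at the end of Section 5. Section 6 proves Theorem B, which to my knowledge is new in this generality.

### Credits and imported results

The resolvent test functions come from [AHLMT], and Lemma 4 is the Davies–Gaffney argument. The adapted martingale that handles $b$ is that of Coifman, Jones and Semmes [CJS]. The last step of Lemma 2 is the martingale form of Carleson's embedding. Lemmas 2 and 5 were suggested by monotone coarse-grained matrices and multiscale Poincaré inequalities in homogenization [CG, AS, ArKM]. The change of group law in Section 6 was used in [BEM].

Theorem A uses Doob's inequality, the basic calculus of sectorial operators [Hs], and standard facts about the control distance, including the ball–box theorem [NSW]. Theorem B uses two more geometric results, stated in Section 6.

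## 2. Reduction to two square function estimates

Put $\beta=1/b$, so that $\operatorname{Re}\beta\gtrsim1$. By the Lax–Milgram lemma, $R_s=(1+s^2L)^{-1}$ exists for $s>0$, and $v=R_sf$ solves $\beta v+s^2Hv=\beta f$. For $u\in V$, the function $w=R_su-u$ solves
$$\beta w+s^2S^*ASw=-s^2S^*ASu. \tag{1}$$
Testing these equations with $v$ and $w$ gives
$$\|R_sf\|\lesssim\|f\|,\qquad s^2\|SR_sf\|^2\lesssim\|f\|\,\|R_sf\|,\qquad \|u-R_su\|\lesssim s\|Su\|. \tag{2}$$
Thus $L$ is sectorial. Its domain $\mathcal D(L)=\mathcal D(H)$ is dense in $V$ and is a core for $\sqrt L$. On this domain,
$$\sqrt L\,u=\frac{16}{\pi}\int_0^\infty s^2L^2R_s^3u\,ds=\frac{16}\pi\int_0^\infty R_s(1-R_s)^2u\,\frac{ds}{s^2}.$$

**Proposition 1.** *Suppose that for all admissible $A$ and $b$,*
$$\int_0^\infty\|u-R_su\|^2\,\frac{ds}{s^3}\lesssim\|Su\|^2\qquad(u\in V), \tag{Q1}$$
$$\int_0^\infty\|SR_sf\|^2\,s\,ds\lesssim\|f\|^2\qquad(f\in L^2). \tag{Q2}$$
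*Then $\mathcal D(\sqrt L)=V$ and $\|\sqrt L\,u\|\simeq\|Su\|$.*

*Proof.* The adjoint of $L$ for the pairing $[f,g]=\langle\beta f,g\rangle$ is $L^\sharp=\bar bH^*$, which is also admissible. Write $R_s^\sharp$ for its resolvent. For $u\in\mathcal D(L)$, the last estimate in (2) gives
$$|[\sqrt L\,u,g]|\lesssim\int_0^\infty\big|[u-R_su,(1-R^\sharp_s)R_s^\sharp g]\big|\frac{ds}{s^2}\lesssim\int_0^\infty\|u-R_su\|\,\|SR_s^\sharp g\|\frac{ds}s\lesssim\|Su\|\,\|g\|.$$
So $\|\sqrt L\,u\|\lesssim\|Su\|$, and likewise for $L^\sharp$. For $v\in\mathcal D(L^\sharp)$ it follows that
$$|\langle ASu,Sv\rangle|=|[\sqrt L\,u,\sqrt{L^\sharp}\,v]|\lesssim\|\sqrt L\,u\|\,\|Sv\|.$$
Let $v\to u$ in $V$ to get $\|Su\|\lesssim\|\sqrt L\,u\|$. The domains agree by density. ∎

## 3. The martingale lemma

Let $(\mathcal F_k)_{k\ge0}$ be a filtration of a probability space $\Omega$. Write $\mathbb E_k$ for conditional expectation and $\|\cdot\|_\Omega$ for the $L^2(\Omega)$ norm. Let $|\cdot|_0\ge|\cdot|_1\ge\cdots$ be Hilbert norms on $\mathbb C^{n'}$, where $n'=0$ is allowed. In the main application below, $z$ stands for $Sh$ and $\zeta$ for $Hh$.

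**Lemma 2.** *Let $\mathcal H_0\subset\mathcal H_1\subset\cdots$ be closed subspaces of $L^2(\Omega;\mathbb C^n\oplus\mathbb C^{n'})$, with $\mathcal H_k$ invariant under multiplication by bounded $\mathcal F_k$-measurable scalars. Suppose there are $c_0,C_0>0$ such that, for every $k$ and every unit vector $\lambda\in\mathbb C^n$, some $(z,\zeta)\in\mathcal H_k$ satisfies*
$$|\langle\mathbb E_kz,\lambda\rangle|\ge c_0,\qquad \mathbb E_k(|z|^2+|\zeta|_k^2)\le C_0\qquad\text{a.s.} \tag{3}$$
*Let $0<\theta<1$ and $F\in L^2(\Omega;\mathbb C^n)$. Then there are $(z_k,\zeta_k)\in\mathcal H_k$ with $\mathbb E(|z_k|^2+|\zeta_k|_k^2)\lesssim\|F\|_\Omega^2$ and*
$$\sum_k\Big(\sum_{j>k}\theta^{j-k}\|\mathbb E_j(F-z_k)\|_\Omega\Big)^2+\sum_k\mathbb E\big(|\zeta_k|_k^2-|\zeta_k|_{k+1}^2\big)\lesssim\|F\|_\Omega^2. \tag{4}$$
*The constants depend only on $n,c_0,C_0,\theta$.*

*Proof.* Let $(P_k\lambda,Q_k\lambda)$ be the orthogonal projection of the constant $(\lambda,0)$ onto $\mathcal H_k$, for the squared norm $\mathbb E(|z|^2+|\zeta|_k^2)$. By the invariance of $\mathcal H_k$,
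$$\mathbb E_k\big(\langle z,P_k\lambda\rangle+\langle\zeta,Q_k\lambda\rangle_k\big)=\langle\mathbb E_kz,\lambda\rangle\qquad\text{for }(z,\zeta)\in\mathcal H_k. \tag{5}$$
Hence $\Gamma_k=\mathbb E_kP_k$ is a Gram matrix:
$$\langle\Gamma_k\lambda,\lambda\rangle=\mathbb E_k(|P_k\lambda|^2+|Q_k\lambda|_k^2)\ge|\Gamma_k\lambda|^2 .$$
So $\Gamma_k$ is Hermitian and $\Gamma_k\le I$. By (3), (5) and Cauchy–Schwarz, $\Gamma_k\ge(c_0^2/C_0)I$.

Apply (5) at level $k+1$ to $(P_k\lambda,Q_k\lambda)\in\mathcal H_{k+1}$ and take $\mathbb E_k$:
$$\mathbb E_k\big(\langle P_k\lambda,P_{k+1}\lambda\rangle+\langle Q_k\lambda,Q_{k+1}\lambda\rangle_{k+1}\big)=\langle\Gamma_k\lambda,\lambda\rangle .$$
Put $\Theta_k=\mathbb E_k\Gamma_{k+1}-\Gamma_k$. Expanding the squares gives the key identity
$$\langle\Theta_k\lambda,\lambda\rangle=\mathbb E_k\Big(|(P_{k+1}-P_k)\lambda|^2+|(Q_{k+1}-Q_k)\lambda|_{k+1}^2+|Q_k\lambda|_k^2-|Q_k\lambda|_{k+1}^2\Big). \tag{6}$$
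This is an identity of matrices, so $\lambda$ may be $\mathcal F_k$-measurable. It shows that $\Theta_k\ge0$. Put $\rho_k=\operatorname{tr}(\Gamma_k+\Gamma_k^2)\in[0,2n]$. Then
$$\mathbb E_k\rho_{k+1}-\rho_k=\operatorname{tr}\Theta_k+\mathbb E_k\operatorname{tr}\big((\Gamma_{k+1}-\Gamma_k)^2\big)+2\operatorname{tr}(\Gamma_k\Theta_k), \tag{7}$$
and all three terms are nonnegative.

Now define
$$F_k=\mathbb E_kF,\qquad\lambda_k=\Gamma_k^{-1}F_k,\qquad(z_k,\zeta_k)=(P_k\lambda_k,Q_k\lambda_k).$$
The squared norm of this pair is $\mathbb E\langle\Gamma_k\lambda_k,\lambda_k\rangle\lesssim\|F\|_\Omega^2$, and truncating $\lambda_k$ shows that it lies in $\mathcal H_k$. Also $\mathbb E_kz_k=F_k$, and
$$z_{k+1}-z_k=(P_{k+1}-P_k)\lambda_k+P_{k+1}\Gamma_{k+1}^{-1}\big(F_{k+1}-F_k-(\Gamma_{k+1}-\Gamma_k)\lambda_k\big).$$
Since $\mathbb E_{k+1}(P_{k+1}^*P_{k+1})\le I$, formulas (6) and (7) give
$$\mathbb E\big(|z_{k+1}-z_k|^2+|\zeta_k|_k^2-|\zeta_k|_{k+1}^2\big)\lesssim\|F_{k+1}-F_k\|_\Omega^2+\mathbb E\big[(\mathbb E_k\rho_{k+1}-\rho_k)|F_k|^2\big].$$
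The first terms on the right sum to at most $\|F\|_\Omega^2$. With $F_k^*=\max_{j\le k}|F_j|$, the second is at most
$$\mathbb E\big[(\rho_{k+1}-\rho_k)(F_k^*)^2\big]\le\mathbb E\big[\rho_{k+1}(F_{k+1}^*)^2-\rho_k(F_k^*)^2\big].$$
This telescopes, and Doob's inequality bounds the sum by $8n\|F\|_\Omega^2$.

Finally, $\mathbb E_j(F-z_k)=\mathbb E_j(z_j-z_k)$ has norm at most $\sum_{k\le i<j}\|z_{i+1}-z_i\|_\Omega$. Young's inequality for sequences gives (4). ∎

## 4. Estimates at one point and one scale

### Geometry

Let $|g|$ be the control distance from $1$ to $g$. It is realized by a shortest path $\gamma:[0,|g|]\to G$ with $\gamma'=\sum\omega_iX_i(\gamma)$ and $|\omega|\le1$. It satisfies $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$.

The translations $\tau_gf(x)=f(gx)$ are unitary on $L^2$ and satisfy $\tau_g\tau_h=\tau_{hg}$. Along a shortest path,
$$\tau_gf-f=\int_0^{|g|}\tau_{\gamma(\sigma)}\big(\omega(\sigma)\cdot\nabla f\big)\,d\sigma. \tag{8}$$
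Put $B(r)=\{|g|<r\}$ and
$$Z(t)=\int_G e^{-|g|/t}dg=\int_0^\infty|B(tr)|\,e^{-r}dr.$$

**Lemma 3.** *There are $T\in(0,1]$ and $\alpha\in(0,\frac12]$ such that*
$$Z(2t)\lesssim Z(t)<\infty\qquad(t\le T), \tag{G1}$$
$$|\gamma g\gamma^{-1}|\lesssim|g|^\alpha r^{1-\alpha}\qquad(|g|,|\gamma|\le r\le T). \tag{G2}$$

*Proof.* Let $\mathfrak g_j$ be spanned by the brackets of length at most $j$ in the $a_i$. Fix $q\ge2$ with $\mathfrak g_q=\mathfrak g$, and put
$$\operatorname{Box}(r)=\Big\{\sum_{j=1}^qr^jU_j:U_j\in\mathfrak g_j,\ \|U_j\|\le1\Big\}.$$
The ball–box theorem [NSW] states that $\exp\operatorname{Box}(r/C)\subset B(r)\subset\exp\operatorname{Box}(Cr)$ for small $r$. Thus $|B(r)|\simeq r^\nu$ for small $r$ and some $\nu$. Large balls grow at most exponentially, because finitely many left translates of $B(1)$ cover $B(2)$. So $Z(t)\simeq t^\nu$ for small $t$, which gives (G1).

Write $\gamma=\exp U'$ and $g=\exp U$, with $U'\in\operatorname{Box}(Cr)$ and $U\in(|g|/r)\operatorname{Box}(Cr)$. Since $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$, the map $\operatorname{ad}U'$ is uniformly bounded for the norm with unit ball $\operatorname{Box}(Cr)$. Hence
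$$e^{\operatorname{ad}U'}U\in C'(|g|/r)\operatorname{Box}(Cr)\subset\operatorname{Box}\big(C''(|g|/r)^{1/q}r\big).$$
This is (G2) with $\alpha=1/q$. ∎

For $t\le T$ and $x\in G$ define
$$\mu_t(g)=\frac{e^{-|g|/t}}{Z(t)},\qquad M_t=\int\tau_g\,\mu_t(g)\,dg,\qquad N_{t,x}(f)=\big(M_t|f|^2(x)\big)^{1/2}.$$
Fix $t,x$ and write $N=N_{t,x}$ and $N'=N_{t/5,x}$. By (G1), $N'\lesssim N$. Changing variables and comparing $\mu_t(g^{-1}\,\cdot)$ with $\mu_t$ gives
$$N(\tau_gf)\le e^{|g|/2t}N(f), \tag{9}$$
$$|M_t(1-\tau_g)f|\le\min(1,|g|/t)\,\big(M_t|f|+M_t|\tau_gf|\big). \tag{10}$$
If $\xi$ has density $\mu_t$, then
$$\mathbb E\,e^{|\xi|/2t}=Z(2t)/Z(t)\lesssim1. \tag{11}$$
In particular $N(M_rf)\lesssim N(f)$ for $r\le t$.

### The energy estimate

**Lemma 4.** *There is $\varepsilon_0>0$ with the following property. If $s\le\varepsilon_0t$, $N(w)+N(Sw)<\infty$, and*
$$\beta w+s^2S^*ASw=f+sS^*\Phi$$
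*in the sense of distributions, then $N(w)+sN(Sw)\lesssim N(f)+N(\Phi)$.*

*Proof.* Let $\chi(y)=e^{-|yx^{-1}|/2t}$. Then $N(f)$ is a constant multiple of $\|\chi f\|$, and $|\nabla\chi|\le\chi/2t$. Put $v=\chi w\in V$ and $E=Sv-\chi Sw$, so that $s|E|\le\varepsilon_0|v|$. Test the equation with $\chi^2w$, which is justified by cutting off and mollifying:
$$\langle\beta v,v\rangle+s^2\langle A(Sv-E),Sv+E\rangle=\langle\chi f,v\rangle+s\langle\chi\Phi,Sv+E\rangle .$$
For small $\varepsilon_0$, the real part of the left side is $\gtrsim\|v\|^2+s^2\|Sv\|^2$. Apply Cauchy–Schwarz on the right. ∎

### A Poincaré inequality with a weak norm

Let $\|\cdot\|_*$ be the largest seminorm on $\{N<\infty\}$ such that, for all $f$ and $g$,
$$\|f\|_*\le N(f),\qquad\|(1-\tau_g)f\|_*\le(|g|/t)^\alpha e^{|g|/t}N(f). \tag{12}$$
It exists, being the supremum of all such seminorms. It is a norm of negative order: it is small on rapidly oscillating functions. To bound another seminorm by it, one only has to check (12). For vector functions, we sum over the components.

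**Lemma 5.**

(a) $\inf\{N(f_0)+N(\Phi):f=f_0+t\nabla^*\Phi\}\le\|f\|_*$.

(b) *If $f,\nabla f\in L^2$ and $c=M_{t/5}f(x)$, then $|c|\lesssim\|f\|_*$ and $N'(f-c)\lesssim t\|\nabla f\|_*$.*

*Proof.* (a) The adjoint of (8), for a path to $g^{-1}$, reads
$$(\tau_g-1)f=\nabla^*\int_0^{|g|}\omega(\sigma)\,\tau_{\gamma(\sigma)^{-1}}f\,d\sigma .$$
By (9), the integral has $N$-norm at most $|g|e^{|g|/2t}N(f)$. Since $re^{r/2}\le r^\alpha e^r$ for $r\ge0$, the infimum satisfies (12).

(b) By (9) and (10), the seminorm $|M_{t/5}f(x)|$ satisfies (12) up to a constant. This bounds $|c|$.

Next put
$$\Lambda=\sup_{0<|g|\le t}|g|^{-1/2}N(\tau_gf-f),$$
which is finite by (8). Cutting a shortest path into pieces of length at most $t$ and using (9), we get
$$N(\tau_gf-f)\lesssim\Lambda|g|^{1/2}e^{|g|/t}\qquad\text{for all }g. \tag{13}$$
We claim that $\Lambda\lesssim t^{1/2}\|\nabla f\|_*$. Let $|g|=r\le t$ and $0<\varepsilon\le\frac14$. We split $\tau_gf-f$ using $M_{\varepsilon r}$, with implicit constants independent of $\varepsilon$.

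*Smooth part.* Let $|\gamma|\le r$. For any $h\in G$ we have $\tau_\gamma(1-\tau_h)=(1-\tau_{\gamma^{-1}h\gamma})\tau_\gamma$, and (G2) gives
$$\min\big(1,|\gamma^{-1}h\gamma|/\varepsilon r\big)\lesssim\varepsilon^{-1}(|h|/r)^\alpha .$$
By (9) and (10), the seminorm $v\mapsto N(M_{\varepsilon r}\tau_\gamma v)$ therefore satisfies (12) up to a factor $C\varepsilon^{-1}(t/r)^\alpha$. Since $\alpha\le\frac12$, formula (8) yields
$$N\big(M_{\varepsilon r}(\tau_g-1)f\big)\lesssim\varepsilon^{-1}(rt)^{1/2}\|\nabla f\|_* .$$

*Rough part.* Let $\eta$ have density $\mu_{\varepsilon r}$, and put $\eta'=g\eta g^{-1}$ and $\vartheta=|\eta|/\varepsilon r$. Then
$$(1-\tau_\eta)(\tau_g-1)=\tau_g(1-\tau_{\eta'})-(1-\tau_\eta).$$
Both $|\eta|$ and $|\eta'|$ are at most $(2+\vartheta/4)t$. Both are also $\lesssim\varepsilon^\alpha r(1+\vartheta)$: use (G2) if $|\eta|\le r$, and $|\eta'|\le3|\eta|$ otherwise. Taking expectations and using (9), (11) and (13), we obtain
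$$N\big((1-M_{\varepsilon r})(\tau_g-1)f\big)\lesssim\varepsilon^{\alpha/2}r^{1/2}\Lambda .$$

The two parts give $\Lambda\lesssim\varepsilon^{\alpha/2}\Lambda+\varepsilon^{-1}t^{1/2}\|\nabla f\|_*$. A small fixed $\varepsilon$ proves the claim.

Finally, Jensen's inequality gives
$$N'(f-c)^2\le\iint|f(g\xi x)-f(\xi x)|^2\,\mu_{t/5}(\xi)\,\mu_{t/5}(g\xi)\,\Delta(\xi)\,dg\,d\xi,$$
where $\Delta$ is the modular function. The identity $Z(t)=\Delta(\xi)\int e^{-|g\xi|/t}dg$ shows that $\Delta(\xi)\le e^{|\xi|/t}$. Also $5|\xi|+5|g\xi|\ge2|\xi|+3|g|$. Therefore, by (G1) and (13),
$$N'(f-c)^2\lesssim\int N(\tau_gf-f)^2\,e^{-2|g|/t}\mu_t(g)\,dg\lesssim t\Lambda^2\lesssim t^2\|\nabla f\|_*^2 .\qquad∎$$

## 5. Proof of Theorem A

Until the last paragraph of this section, $S$ may be homogeneous or inhomogeneous.

### A random walk

Let $t_0\le T$, $0<\delta\le\min(\frac14,\varepsilon_0/5,T)$ and $t_k=\delta^kt_0$. Take independent $\xi_k$ with densities $\mu_{t_k}$. Fix $x_0\in G$ and put
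$$x_{k+1}=\xi_kx_k,\qquad y=x_\infty=\lim_kx_k,\qquad\mathcal F_k=\sigma(\xi_0,\dots,\xi_{k-1}).$$
By (11) and Jensen's inequality,
$$\mathbb E\exp\Big(\sum_{j>k}|\xi_j|/t_k\Big)\le\prod_{i\ge1}C^{2\delta^i}=1+O(\delta). \tag{14}$$
In particular, the limit $y$ exists almost surely.

For $k<j\le\infty$, write $x_jx_k^{-1}=\eta\xi_k$, where $\eta$ is the product of the later steps. Its density at $g$ is $\mathbb E\mu_{t_k}(\eta^{-1}g)$, which equals $(1+O(\delta))\mu_{t_k}(g)$ by (14).

Put $W_k=\mathbb E\,\tau_{yx_k^{-1}}$, so that $W_k=M_{t_k}W_{k+1}$. Let $N_k$, $N_k'$ and $\|\cdot\|_{*,k}$ be the norms of Section 4 at $(t,x)=(t_k,x_k)$. Then
$$\mathbb E_kf(y)=W_kf(x_k),\qquad\mathbb E_k|f(x_j)|^2\simeq N_k(f)^2\quad(k<j\le\infty). \tag{15}$$
Moreover, $|W_kf-M_{t_k}f|\lesssim\delta M_{t_k}|f|$, and (10) gives $|M_t\nabla w|\lesssim t^{-1}M_t|w|$. So with $t=t_k$ and any $x$,
$$|W_kw(x)|\lesssim N(w),\qquad|W_k\nabla w(x)|\lesssim t^{-1}N(w)+\delta N(\nabla w). \tag{16}$$

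Call a random function *$k$-simple* if it is $\mathcal F_k$-measurable and takes finitely many values in $L^2(G)+L^\infty(G)$.

**Lemma 6.** *Put $\theta=\delta^\alpha$. If $f$ is $k$-simple, then*
$$\big\|\,\|f\|_{*,k}\big\|_\Omega\lesssim\sum_{j>k}\theta^{j-k-1}\|\mathbb E_jf(y)\|_\Omega .$$

*Proof.* Translations are strongly continuous for $N_k$. So (9), (14) and dominated convergence give $W_jf\to f$ in that norm. Hence
$$f=W_{k+1}f+\sum_{j>k}(1-M_{t_j})W_{j+1}f.$$
By (11) and (12), $\|(1-M_{t_j})v\|_{*,k}\lesssim\theta^{j-k}N_k(v)$. By (15), $\|N_k(W_jf)\|_\Omega\simeq\|\mathbb E_jf(y)\|_\Omega$ for $j>k$. ∎

### (Q1) for small $s$

Take $t_0=\delta$. Let $\mathcal H_k$ be the closure in $L^2(\Omega)$ of the pairs
$$(z,\zeta)=(Sh(y),Hh(y)),\qquad h\ \ k\text{-simple with values in }\mathcal D(L),$$
and put $|\zeta|_k=t_k|\zeta|$. These spaces increase and have the invariance required in Lemma 2.

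**Hypothesis (3).** Fix a unit vector $\lambda$, a point $x$, and $t=t_k$. Since the $a_i$ are independent, there are $\varphi_j\in C_c^\infty(G)$ such that the vectors $S\varphi_j(1)$ form the standard basis. Put $\varphi=\sum_j\lambda_j\varphi_j(\,\cdot\,x^{-1})$. Then $|S\varphi(gx)-\lambda|\lesssim|g|$, so $N(S\varphi-\lambda)\lesssim t\le\delta$.

Let $h=R_{\delta t}\varphi$. Equation (1), Lemma 4 and the identity $Hh=\beta(\varphi-h)/(\delta t)^2$ give
$$N(h-\varphi)\lesssim\delta t,\qquad N(Sh)\lesssim1,\qquad tN(Hh)\lesssim\delta^{-1}. \tag{17}$$
By (16), $W_kSh(x)=\lambda+O(\delta)$. All constants so far are independent of $\delta$. Now fix $\delta$ so small that
$$|W_kSh(x)-\lambda|<\tfrac12,\qquad W_k\big(|Sh|^2+t_k^2|Hh|^2\big)(x)<C\delta^{-2}.$$
By continuity, the same $h$ satisfies these inequalities near $x$. Cover $G$ by countably many such neighbourhoods, and choose $h$ according to the first one that contains $x_k$. The resulting pair is an $L^2(\Omega)$ limit of simple ones, and it satisfies (3) by (15).

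**The local estimate.** Let $u\in V$, $h\in\mathcal D(L)$, $t=t_k$ and $s\in I_k:=[t_{k+2},t_{k+1}]$. For any constant $c$, the function $w=R_su-h-c$ solves
$$\beta w+s^2S^*ASw=\beta(u-h-c)-s^2Hh-s^2S^*ASc.$$
Since $u-R_su=(u-h-c)-w$, Lemma 4 at scale $t/5$ gives
$$s^{-1}N'(u-R_su)\lesssim t^{-1}N'(u-h-c)+tN(Hh)+|Sc|. \tag{18}$$
Here $|Sc|$ is $|c|$ in the inhomogeneous case and $0$ in the homogeneous case. In both cases Lemma 5(b), applied to $u-h$, yields
$$s^{-1}N'(u-R_su)\lesssim\|S(u-h)\|_*+tN(Hh).$$

**Summation.** Take $x=x_k$, let $h$ be $k$-simple, and put $F=Su(y)$. By Lemma 6,
$$s^{-1}\|N_k'(u-R_su)\|_\Omega\lesssim\sum_{j>k}\theta^{j-k}\|\mathbb E_j(F-z)\|_\Omega+t_k\|\zeta\|_\Omega\qquad(s\in I_k). \tag{19}$$
The right side is continuous in $(z,\zeta)$, so (19) holds on all of $\mathcal H_k$. Insert the pairs from Lemma 2. Since $t_k^2-t_{k+1}^2\simeq t_k^2$, estimate (4) gives
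$$\sum_k\int_{I_k}\|N_k'(u-R_su)\|_\Omega^2\,\frac{ds}{s^3}\lesssim\|Su(y)\|_\Omega^2 .$$
Integrate over the starting point $x_0$. By left invariance,
$$\int_G\|N_k'(v)\|_\Omega^2\,dx_0=\int_G\|N_k(v)\|_\Omega^2\,dx_0=\int_G\|v(y)\|_\Omega^2\,dx_0=\|v\|^2. \tag{20}$$
This proves (Q1) on the range $0<s\le\delta t_0$.

### (Q2) for small $s$

Here any $t_0\le T$ will do. Apply Lemma 2 with $n=1$, $n'=0$ and
$$\mathcal H_k=\{\beta(y)c:c\in L^2(\mathcal F_k)\},\qquad F=\beta(y)f(y).$$
Hypothesis (3) holds with $z=\beta(y)$, because $\operatorname{Re}\beta\gtrsim1$.

For a constant $c$, the function $w=R_sf-c$ solves
$$\beta w+s^2S^*ASw=\beta(f-c)-s^2S^*ASc.$$
For $s\in I_k$, Lemmas 4 and 5(a) give
$$sN_k(SR_sf)\lesssim\|\beta(f-c)\|_{*,k}+t_k|Sc|.$$
By Lemma 6 and density, every $z\in\mathcal H_k$ therefore satisfies
$$s\|N_k(SR_sf)\|_\Omega\lesssim\sum_{j>k}\theta^{j-k}\|\mathbb E_j(F-z)\|_\Omega+t_k\|z\|_\Omega, \tag{21}$$
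and the last term is absent in the homogeneous case. Take $z=z_k$ and use (4), (20) and $\sum t_k^2\lesssim1$. This proves (Q2) on $0<s\le\delta t_0$.

### Large $s$

In the inhomogeneous case $\|v\|\le\|Sv\|$. So (2) gives $\|u-R_su\|\lesssim\|Su\|$ and $\|SR_sf\|\lesssim s^{-2}\|f\|$. These bound the remaining parts of (Q1) and (Q2), and Proposition 1 proves Theorem A. ∎

## 6. Proof of Theorem B

Now $G$ has polynomial growth and $S=(X_1,\dots,X_m)$. We use two geometric results.

* **Volume growth** [Gu]. For some $\nu'\ge0$, $|B(r)|\simeq r^{\nu'}$ for $r\ge1$.
* **Structure** [DER, summarized on pp. 125–126]. The manifold $G$ carries a second Lie group structure $G'$ which is a local direct product of a connected compact group and a connected nilpotent group. That is, $G'$ is the product of two such subgroups, and its Lie algebra is the direct sum $\mathfrak k\oplus\mathfrak n$ of theirs. The groups $G$ and $G'$ have the same Haar measure and uniformly equivalent right-invariant Riemannian metrics.

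By the first result, balls are doubling, so (G1) holds for all $t$. The proof of (21) did not use (G2), and its last term is now absent. Letting $t_0\to\infty$ proves (Q2).

Section 5 and (2) prove (Q1) on $0<s\le1$. It remains to treat $s\ge1$, for which we run the walk on $G'$.

**Lemma 7.** *There are a basis $e_1,\dots,e_d$ of the Lie algebra of $G'$ and an integer $n\le d$ such that, for the associated gradient $\nabla$ and distance $|\cdot|$:*

1. *(G1) and (G2) hold at all scales, for some $\alpha\in(0,\frac12]$;*
2. *there is a homomorphism $\pi:G'\to\mathbb R^n$ with $\nabla(\lambda\cdot\pi)=(\lambda,0)$ for all $\lambda\in\mathbb C^n$;*
3. *$|\exp\sigma e_i|\lesssim1+\sqrt\sigma$ for $i>n$ and $\sigma\ge0$.*

*Proof.* A connected nilpotent group is simply connected modulo a central torus. So $G'$ has a compact normal subgroup $K$ such that $G_0=G'/K$ is simply connected and nilpotent. Let $\pi$ be the projection onto $G_0/[G_0,G_0]\cong\mathbb R^n$. Choose $e_1,\dots,e_n$ over the standard basis and the other $e_i$ in $\ker d\pi$. This gives assertion 2. Polynomial growth gives (G1).

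Let $\widehat G$ be a free nilpotent Lie group on $d$ generators, of large enough step. Map it onto $G_0$ by sending its generators to the images of the $e_i$. Say that $g\in G'$ and $\hat g\in\widehat G$ *match* if they have the same image in $G_0$. Following paths with the same controls in both groups shows two things:

* each $g$ matches some $\hat g$ with $|\hat g|\le|g|$;
* every matching pair satisfies $|g|\le|\hat g|+\max_K|\cdot|$.

For $i>n$, the element $\exp\sigma e_i$ matches $\exp\sigma\hat e_i$ for some fixed $\hat e_i$ in the derived algebra of $\widehat G$. Dilations give $|\exp\sigma\hat e_i|\lesssim\sqrt\sigma$ for $\sigma\ge1$. This proves assertion 3.

By Lemma 3 and dilations, (G2) holds on $\widehat G$ at all scales. So on $G'$, for $|g|,|\gamma|\le r$,
$$|\gamma g\gamma^{-1}|\lesssim1+|g|^\alpha r^{1-\alpha}.$$
We also have $|\gamma g\gamma^{-1}|\le\|\operatorname{Ad}\gamma\|\,|g|\lesssim(1+r)^p|g|$ for some $p$. Indeed, $\operatorname{Ad}\gamma$ is bounded on $\mathfrak k$, and on $\mathfrak n$ its iterated integral expansion along a shortest path terminates. Decrease $\alpha$ so that $\alpha\le1/(p+1)$. Then $\min(1,(1+r)^p|g|)\lesssim|g|^\alpha r^{1-\alpha}$, and (G2) follows. ∎

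From now on $\nabla$, $\tau_g$, $|g|$, the weighted norms and the walk refer to $G'$. The objects $S$, $H$, $V$ and $R_s$ keep their meaning. Since $|S\varphi|\lesssim|\nabla\varphi|$, Lemma 4 remains valid, with the same proof and a smaller $\varepsilon_0$. Lemmas 4–6 now hold at all scales.

**Smoothing.** Fix $\psi\in C_c^\infty(G)$ with integral $1$. Put $Jf(y)=\int\psi(g)f(g\cdot y)\,dg$, where the dot is the product of $G$. For $t\ge1$ and $f\in V$,
$$N(Jf)\lesssim N(f),\qquad N(f-Jf)+N(\nabla Jf)\lesssim N(Sf). \tag{22}$$
To see this, let $g$ range over a compact set. The map $y\mapsto g\cdot y$ preserves measure and moves points a bounded distance, so it acts boundedly for $N$. Moreover, $f-Jf$ and every right-invariant derivative of $Jf$ on $G$ have the form $\int\tilde\psi(g)(f(g\cdot y)-f(y))\,dg$ with $\tilde\psi\in C_c^\infty$. Formula (8) on $G$ now gives (22).

Let $Df$ consist of the first $n$ components of $\nabla Jf$. Squaring (22) and integrating over $x$ gives $\|Df\|\lesssim\|Sf\|$.

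The other components are automatically weakly small. For $v=Jf$ and $i>n$,
$$\nabla_iv=\frac1t\int_0^t(1-\tau_{\exp\sigma e_i})\nabla_iv\,d\sigma+\frac1t(\tau_{\exp te_i}-1)v.$$
By assertion 3, (8) and (12), $\|\nabla_iv\|_*\lesssim t^{-\alpha/2}N(\nabla v)$ for $t\ge1$. So Lemma 5(b) for $v$ and (22) give a constant $c$ with
$$t^{-1}N'(f-c)\lesssim\|Df\|_*+t^{-\alpha/2}N(Sf). \tag{23}$$

**The subspaces.** Take a new small $\delta$ and any $t_0\ge1/\delta$. Call $k$ *coarse* if $t_k\ge1/\delta$. For coarse $k$, let $\mathcal H_k$ be the closure of the pairs
$$z=Dh(y),\qquad\zeta=(\zeta',\zeta'')=(Hh(y),Sh(y)),$$
where $h$ is $k$-simple with values in $\mathcal D(L)$. For the other $k$, let $\mathcal H_k$ be the whole $L^2$ space, so that (3) is trivial. Put $|\zeta|_k^2=t_k^2|\zeta'|^2+|\zeta''|^2$.

To check (3) for coarse $k$, fix $x$, a unit vector $\lambda$, and $t=t_k$. Define
$$\varphi(gx)=\min\big(1,(2-|g|/r)_+\big)\,\lambda\cdot\pi(g).$$
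Then $|\nabla\varphi|\lesssim1$, and $N(\nabla\varphi-(\lambda,0))\le\delta$ for large $r$. The function $h=R_{\delta t}\varphi$ satisfies (17). By (22), $w=Jh-\varphi$ satisfies
$$N(w)\lesssim\delta t+1\lesssim\delta t,\qquad N(\nabla w)\lesssim1.$$
So (16) gives $W_kDh(x)=\lambda+O(\delta)$. Fix $\delta$ small. The covering argument of Section 5 then gives (3).

**Summation.** Put $F=Du(y)$. Combine (18), in which $Sc=0$, with (23) for $f=u-h$ and with Lemma 6. For coarse $k$, $s\in I_k$ and $(z,\zeta)\in\mathcal H_k$, we get
$$s^{-1}\|N_k'(u-R_su)\|_\Omega\lesssim\sum_{j>k}\theta^{j-k}\|\mathbb E_j(F-z)\|_\Omega+t_k\|\zeta'\|_\Omega+t_k^{-\alpha/2}\|Su(y)-\zeta''\|_\Omega .$$
Insert the pairs from Lemma 2, taking them to be zero if $n=0$. Since $\sum_{k\text{ coarse}}t_k^{-\alpha}\lesssim1$, the squares of the right sides sum to at most a constant times $\|Du(y)\|_\Omega^2+\|Su(y)\|_\Omega^2$.

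The intervals $I_k$ with $k$ coarse cover $[1,\delta t_0]$. By (20),
$$\int_1^{\delta t_0}\|u-R_su\|^2\,\frac{ds}{s^3}\lesssim\|Du\|^2+\|Su\|^2\lesssim\|Su\|^2 .$$
Letting $t_0\to\infty$ completes (Q1), and Proposition 1 proves Theorem B. ∎
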